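# A short proof that preservers of truncations of triple products are triple isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcés, Li, Peralta and Su proved that a bijection between atomic JBW\*-triples without one-dimensional summands is an isometric real-linear triple isomorphism if it preserves truncations of triple products in both directions and is continuous on each rank-one Cartan factor. We give a short proof that treats all Cartan factors at once and uses no extension or automatic additivity theorem. The proof also removes the continuity hypothesis.

## 1. The theorem

In a JB\*-triple write $Q(a)x=\{a,x,a\}$ and $L(a,b)x=\{a,b,x\}$. An element $a$ is a *truncation* of $x$, written $a\preceq x$, if $Q(a)a=Q(a)x$. The atomic JBW\*-triples are the $\ell_\infty$-sums of Cartan factors.

**Theorem.** *Let $A$ and $B$ be atomic JBW\*-triples, and suppose that $A$ has no one-dimensional Cartan factor as a direct summand. Let $\Delta:A\to B$ be a bijection such that*

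$$a\preceq Q(b)c\iff \Delta(a)\preceq Q(\Delta(b))\Delta(c)\qquad(a,b,c\in A).\tag{H}$$

*Then $\Delta$ is an isometric real-linear triple isomorphism. Moreover, $A=A_+\oplus^\infty A_-$ for weak\*-closed subtriples $A_\pm$ such that $\Delta$ is complex-linear on $A_+$ and conjugate-linear on $A_-$.*

### Previous results

Garcés, Li, Peralta and Su [GLPS, Theorem 4.4] proved this under two further assumptions: $B$ has no one-dimensional summand, and $\Delta$ is continuous on every rank-one Cartan factor of $A$. Their work was motivated by results of Jia, Shi and Ji on $B(H)$ [JSJ]. Theirs is the only proof I know of. It has five main parts:

- a reduction to spin factors, and then, by cases on the dimension, to full and symmetric $2\times2$ matrices;
- explicit calculations in those two matrix spaces;
- the Friedman–Peralta extension theorem for maps between sets of tripotents [FP];
- an identity principle showing that the extension equals $\Delta$;
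- a separate argument for Hilbert spaces, which uses continuity.

Two automatic additivity theorems are closely related. Friedman and Hakeda [FH] proved that a bijection between JBW\*-triples preserving the product $Q(b)c$ is additive, provided its domain has no abelian summand. Escolano, Li, Liu and Peralta [ELLP] recently proved that, for $A$ and $B$ as above, a surjection preserving $\preceq$ itself in both directions is real-linear. Their paper extends work of Mao and Ji and of Li, Liu and Peralta, and includes a type-by-type analysis of Cartan factors.

### What is new

The proof below replaces the five parts above with two observations.

1. An element is determined by its truncations. It follows in a few lines that (H) forces $\Delta$ to preserve the product $Q(b)c$.
2. Averaging over the cube roots of unity writes every atom of $A$ as a linear combination of three atoms not proportional to it. This one linear relation forces $\Delta$ to be additive.

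After the first observation, additivity could be quoted from [FH] or [ELLP], but that would only move the difficulty into those papers. The second observation proves it directly. We use no result from [GLPS], [FP], [FH] or [ELLP], and make no case distinction by type, rank or dimension. The two further assumptions of [GLPS] are not needed.

Some ideas are borrowed. Testing truncations against atoms appears in [GLPS, proof of Theorem 3.17] and [ELLP, Proposition 3.1]. The scalar functions $f_e$ below are those of [GLPS]. Proving additivity by testing a preimage against Peirce components goes back to Martindale [M].

## 2. Standard facts

Besides the JB\*-triple axioms, we use the following four basic facts. All four are also used in [GLPS].

**(F1) Peirce decomposition** [FR, §1]. A tripotent $e=Q(e)e$ in a JB\*-triple $E$ gives a decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ acts on $E_j(e)$ as $j/2$. The corresponding projections are $P_j(e)$, and $P_2(e)=Q(e)^2$. We have

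$$\{E_j(e),E_k(e),E_l(e)\}\subseteq E_{j-k+l}(e),\qquad \{E_2(e),E_0(e),E\}=\{E_0(e),E_2(e),E\}=0,$$

where $E_m(e)=0$ for $m\notin\{0,1,2\}$. The tripotent $e$ is *minimal* if $E_2(e)=\mathbb Ce\ne0$.

**(F2) Order** [FR, Corollary 1.7]. The usual partial order on tripotents is given by $u\le e\iff P_2(u)e=u$. Its least element is $0$. In a JBW\*-triple, the minimal tripotents are exactly the minimal nonzero elements of this order. (The tripotents below $e$ are the projections of the JBW\*-algebra $E_2(e)$, and these span a dense subspace of it.)

**(F3) Atoms** [FR, Proposition 4 and Theorem 1]. For a minimal tripotent $e$ of a JBW\*-triple, the formula $P_2(e)x=\varphi_e(x)e$ defines a weak\*-continuous linear functional $\varphi_e$, called an *atom*. The atoms of an atomic JBW\*-triple separate its points.

**(F4) Isomorphisms** [K, Proposition 5.5]. A complex-linear triple isomorphism between JB\*-triples is an isometry.

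By (F1) and (F3), $Q(e)x=\overline{\varphi_e(x)}\,e$ for every minimal tripotent $e$.

## 3. Two lemmas

Let $T(x)=\{a:a\preceq x\}$.

**Lemma 1.** *In an atomic JBW\*-triple, $T(x)=T(y)$ implies $x=y$.*

*Proof.* Let $e$ be a minimal tripotent and let $\lambda\ne0$. Since

$$Q(\lambda e)(x-\lambda e)=\lambda^2\,\overline{(\varphi_e(x)-\lambda)}\,e,$$

we have $\lambda e\in T(x)$ if and only if $\varphi_e(x)=\lambda$. So $\varphi_e(x)=\varphi_e(y)$ whenever either number is nonzero, and hence always. Now apply (F3). ∎

**Lemma 2.** *Let $A$ be as in the Theorem. Every atom $\varphi_e$ of $A$ is a linear combination of three atoms, none of which is proportional to $\varphi_e$.*

*Proof.* If $U$ is a complex-linear triple automorphism and $\varphi_v$ is an atom, then $\varphi_v\circ U=\varphi_{U^{-1}v}$ is again an atom.

We have $A_1(e)\ne0$, since otherwise $\mathbb Ce$ would be a direct summand of $A$ by (F1). Choose $0\neq y\in A_1(e)$ and, by (F3), an atom $\psi$ with $\psi(y)\ne0$.

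We can arrange that $\psi(e)\ne0$ as well. Suppose that $\psi(e)=0$, and put $D=iL(e+y,e+y)$. The Jordan identity says that $D$ is a derivation, so $\psi_t=\psi\circ\exp(tD)$ is an atom for every real $t$. By (F1),

$$De=i\left(e+\tfrac12y+\{y,y,e\}\right)\in\tfrac i2y+\mathbb Ce .$$

Thus $\psi_t(e)=\frac{it}2\psi(y)+O(t^2)$ and $\psi_t(y)=\psi(y)+O(t)$. Both are nonzero for small $t\ne0$, and we replace $\psi$ by such a $\psi_t$.

Let $\omega$ be a primitive cube root of unity. By (F1),

$$R=P_2(e)+\omega P_1(e)+\omega^2P_0(e)$$

is a triple automorphism, and $I+R+R^2=3P_2(e)$. Therefore

$$\psi+\psi\circ R+\psi\circ R^2=3\psi(e)\,\varphi_e .$$

The three atoms on the left are nonzero at $y$, whereas $\varphi_e(y)=0$. ∎

For full or symmetric $2\times2$ matrices, an instance of this relation is the identity $\sum_{k=0}^2\xi_k^{\mathsf T}x\,\xi_k=3x_{11}$, where $\xi_k=(1,\omega^k)^{\mathsf T}$.

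## 4. Proof of the Theorem

Write $x'=\Delta(x)$.

### Step 1. $\Delta$ preserves the product $Q(b)c$

Hypothesis (H) says that $\Delta(T(Q(b)c))=T(Q(b')c')$. Together with Lemma 1 in $A$ and in $B$, this gives

$$a\preceq x\iff T(Q(a)a)=T(Q(a)x)\iff T(Q(a')a')=T(Q(a')x')\iff a'\preceq x'.$$

So $T(x')=\Delta(T(x))$ for all $x$. For $x=Q(b)c$ we get $T(x')=T(Q(b')c')$, and Lemma 1 yields

$$(Q(b)c)'=Q(b')c'\qquad(b,c\in A).\tag{1}$$

### Step 2. $\Delta$ acts on each atom through a scalar function

By (1), $\Delta$ maps the tripotents of $A$ onto those of $B$, and $(P_2(u)x)'=P_2(u')x'$ for every tripotent $u$. By (F2), $\Delta$ is an order isomorphism between the two sets of tripotents. Hence $0'=0$, and $\Delta$ maps the minimal tripotents of $A$ onto those of $B$.

Let $e\in A$ be a minimal tripotent. Then $\Delta$ maps $P_2(e)A=\mathbb Ce$ onto $P_2(e')B=\mathbb Ce'$. So there is a bijection $f_e:\mathbb C\to\mathbb C$ with

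$$(\lambda e)'=f_e(\lambda)e',\qquad f_e(0)=0,\qquad f_e(1)=1 .$$

The identity $(P_2(e)x)'=P_2(e')x'$ now reads

$$\varphi_{e'}(x')=f_e(\varphi_e(x))\qquad(x\in A).\tag{2}$$

### Step 3. $\Delta$ is additive

For $x,y\in A$, define $d=d(x,y)\in A$ by $d'=(x+y)'-x'-y'$. By (2), every minimal tripotent $v\in A$ satisfies

$$f_v(\varphi_v(d))=f_v\big(\varphi_v(x)+\varphi_v(y)\big)-f_v(\varphi_v(x))-f_v(\varphi_v(y)).\tag{3}$$

In particular, *an atom that vanishes at $x$ or at $y$ also vanishes at $d$.*

Fix a minimal tripotent $e$. From the three atoms in Lemma 2, select a basis $\psi_1,\dots,\psi_n$ of their span, and write $\varphi_e=\sum_jc_j\psi_j$. No $\psi_j$ is proportional to $\varphi_e$, so at least two coefficients are nonzero, say $c_1$ and $c_2$.

Let $s,t\in\mathbb C$. By linear independence, there are $x,y\in A$ with

$$\psi_1(x)=s/c_1,\quad \psi_j(x)=0\ \ (j\ne1),\qquad\quad \psi_2(y)=t/c_2,\quad\psi_j(y)=0\ \ (j\ne2).$$

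Then $\varphi_e(x)=s$ and $\varphi_e(y)=t$. Every $\psi_j$ vanishes at $x$ or at $y$, and hence at $d$. Thus $\varphi_e(d)=0$, and (3) with $v=e$ gives

$$f_e(s+t)=f_e(s)+f_e(t).$$

Since $e$ was arbitrary, the right side of (3) vanishes for all $v$, $x$ and $y$. By (F3), $d(x,y)=0$ for all $x,y$. So $\Delta$ is additive.

### Step 4. $\Delta$ is a real-linear triple isomorphism

Since $2\{a,b,c\}=Q(a+c)b-Q(a)b-Q(c)b$, additivity and (1) give

$$\{a,b,c\}'=\{a',b',c'\}.\tag{4}$$

Applying (4) to $\{\lambda e,\mu e,e\}=\lambda\bar\mu e$ gives $f_e(\lambda\bar\mu)=f_e(\lambda)\overline{f_e(\mu)}$. Hence $f_e$ is a field automorphism of $\mathbb C$ that commutes with conjugation. It restricts to a field automorphism of $\mathbb R$, which must be the identity. Also $f_e(i)=\varepsilon_ei$ for a sign $\varepsilon_e=\pm1$. In particular each $f_e$ is real-linear, so $\Delta$ is real-linear by (2) and (F3).

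### Step 5. The decomposition and the isometry

Define weak\*-closed complex subspaces

$$A_\pm=\{x\in A:\ \varphi_e(x)=0\text{ for every minimal tripotent } e \text{ with }\varepsilon_e=\mp1\}.$$

By (F3), $A_+\cap A_-=0$. By (2), $\varphi_{e'}\big((ix)'\mp ix'\big)=(\varepsilon_e\mp1)\,i\,f_e(\varphi_e(x))$, so

$$A_\pm=\{x\in A:\ (ix)'=\pm ix'\}.\tag{5}$$

Thus $\Delta$ is complex-linear on $A_+$ and conjugate-linear on $A_-$.

Given $x\in A$, choose $y\in A$ with $(iy)'=ix'$. By (2), $\varphi_e(y)=\varepsilon_e\varphi_e(x)$ for every $e$. Hence $\frac12(x\pm y)\in A_\pm$, and so $A=A_+\oplus A_-$.

We have $i\{a,b,c\}=\{ia,b,c\}=-\{a,ib,c\}=\{a,b,ic\}$. By (4) and (5), a triple product therefore lies in $A_\pm$ as soon as one of its three entries does. So $A_+$ and $A_-$ are subtriples, and every product with entries from both is zero.

Let $\overline{A_-}$ be the JB\*-triple obtained from $A_-$ by conjugating the scalar multiplication. The maps

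$$A_+\oplus^\infty A_-\to A,\quad(a,b)\mapsto a+b,\qquad\qquad A_+\oplus^\infty\overline{A_-}\to B,\quad(a,b)\mapsto (a+b)'$$

are complex-linear triple isomorphisms. By (F4),

$$\|a+b\|=\max\{\|a\|,\|b\|\}=\|\Delta(a+b)\|\qquad(a\in A_+,\ b\in A_-).$$

Hence $A=A_+\oplus^\infty A_-$ and $\Delta$ is an isometry. ∎

## 5. Remarks

**One-dimensional summands.** Their absence was used only in Lemma 2. As noted in [GLPS], this hypothesis cannot be dropped. For example, $\lambda\mapsto\lambda|\lambda|$ is a non-additive bijection of $\mathbb C$ satisfying (H).

**General JB\*-triples.** Step 1 uses only the conclusion of Lemma 1. That conclusion holds in every JB\*-triple, because $\preceq$ is reflexive and, by [ELLP, Theorem 2.5], antisymmetric. Conversely, a bijection satisfying (1) satisfies (H), since $a\preceq Q(b)c$ is the equation $Q(a)a=Q(a)Q(b)c$. So for bijections between arbitrary JB\*-triples, (H) is equivalent to (1). The maps in [GLPS, Problem 3.2] are therefore exactly the bijections preserving the quadratic product, the condition studied by Friedman and Hakeda.

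## References

[ELLP] G. M. Escolano, L. Li, S. Liu and A. M. Peralta, *Automatic additivity of surjective truncation preservers*, arXiv:2612.09899 (2026).

[FH] Y. Friedman and J. Hakeda, *Additivity of quadratic maps*, Publ. Res. Inst. Math. Sci. **24** (1988), 707–722.

[FP] Y. Friedman and A. M. Peralta, *Representation of symmetry transformations on the sets of tripotents of spin and Cartan factors*, Anal. Math. Phys. **12** (2022), article 37.

[FR] Y. Friedman and B. Russo, *Structure of the predual of a JBW\*-triple*, J. Reine Angew. Math. **356** (1985), 67–89.

[GLPS] J. J. Garcés, L. Li, A. M. Peralta and S. Su, *Maps preserving the truncation of triple products on Cartan factors*, arXiv:2405.13489 (2024).

[JSJ] X. Jia, W. Shi and G. Ji, *Maps preserving the truncation of products of operators*, Ann. Funct. Anal. **13** (2022).

[K] W. Kaup, *A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces*, Math. Z. **183** (1983), 503–529.

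[M] W. S. Martindale III, *When are multiplicative mappings additive?*, Proc. Amer. Math. Soc. **21** (1969), 695–698.
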